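\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{A Direct Construction of Energy Solutions for Normalized Linear Stochastic Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of H\'erouard's theorem that the normalized stochastic Schr\"odinger equation with unbounded coupling operators has a unique global strong solution in the energy space. First, a single algebraic identity yields the mass balance, the energy inequality and a monotonicity inequality. Then we deduce that the distance between any two sequences of approximate solutions tends to zero in probability. Finally, a Galerkin scheme with vanishing viscosity supplies such a sequence, which is therefore Cauchy. The linear equation, weak compactness, Girsanov's theorem and the Yamada--Watanabe theorem are not used.
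\end{abstract}

\tableofcontents

\vspace{3mm}
\noindent{\bf Keywords.} Stochastic Schr\"odinger equations, Strong solutions, Vanishing viscosity

\vspace{3mm}
\noindent{\bf MSC2020.} 60H15, 35Q40

\section{Introduction}

This paper is about the Cauchy problem, in a separable Hilbert space $H$, for the equation
\begin{equation}
\label{eq:SNLS}
\begin{aligned}
\dd X ={}& -\ii \Hc X \,\dd t - \frac12 \sum_{k\geq 1} \left( L_k^*L_k - 2\langle L_k\rangle_X L_k + \langle L_k\rangle_X^2 \right) X \,\dd t \\
&+ \sum_{k \geq 1} \left( L_k - \langle L_k\rangle_X \right) X \,\dd W^k .
\end{aligned}
\end{equation}
Here $\Hc$ is a self-adjoint Hamiltonian, the coupling operators $L_k$ may be unbounded, $\langle L_k \rangle_x = \mathrm{Re}\,\langle x, L_k x\rangle_H$, and the $W^k$ are independent real Brownian motions.

Equation \eqref{eq:SNLS} governs the state of a quantum system under continuous observation, and averaging the projector on its solution gives the Lindblad dynamics \cite{BG,Belavkin}. It is obtained by normalizing the solution of the linear equation
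\begin{equation}
\label{eq:SSE}
\dd u = Gu\,\dd t + \sum_{k\geq1} L_k u \,\dd B^k, \qquad G := -\ii\Hc - \frac12\sum_{k\geq1} L_k^*L_k,
\end{equation}
and changing the probability measure. This procedure does not let one prescribe the noise $W$, so it only produces solutions that are weak in the probabilistic sense.

For unbounded couplings, Gatarek and Gisin \cite{GG} proved existence and pathwise uniqueness in examples with one self-adjoint coupling operator. Mora and Rebolledo \cite{MR}, and then Fagnola and Mora \cite{FM}, obtained weak existence and uniqueness in law under a non-explosion condition of the kind introduced by Chebotarev and Fagnola \cite{CF}, which involves a reference operator $C$. Kolokoltsov \cite[Section 2.4]{Kolokoltsov} constructed strong solutions by comparing two Galerkin approximations. He works with finitely many couplings, regular data and a reference operator with discrete spectrum. He adapts his argument for \eqref{eq:SSE}, in which the truncation error is controlled by assuming that the operators are banded in the eigenbasis of $C$.

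H\'erouard \cite[Theorem 2.6]{Herouard} recently proved strong well-posedness in the energy space $D(C^{1/2})$, with no such structural assumption. His proof, the only one we know, has four stages. The linear equation is solved by Yosida approximation, weak compactness and Minty's argument. Girsanov's theorem for absolutely continuous measures gives a weak solution of \eqref{eq:SNLS}. Pathwise uniqueness follows from a monotonicity inequality, obtained by splitting each $L_k$ into its symmetric and antisymmetric parts. An infinite-dimensional Yamada--Watanabe theorem concludes.

Our aim is to prove the same theorem, under the same assumptions, by making the uniqueness estimate give existence too. This requires approximations that have bounded energy and solve \eqref{eq:SNLS} up to an error tending to zero in norm. Two observations provide them. The first is that the nonlinear terms cancel in It\^o's formula for the energy, exactly as they do for the mass. A spectral truncation of \eqref{eq:SNLS} thus has bounded energy, although this shows only that its error is bounded. The second is that, if we truncate $C$ at level $n^2$ and add the damping $-n^{-1}C^2$, the dissipation in the same energy estimate forces the error to be of order $n^{-1/2}$.

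Several ingredients are borrowed. The monotonicity inequality \eqref{eq:mono}, and its use with an exponential weight, are due to H\'erouard \cite{Herouard}, building on cancellations found in \cite{GG}; we give a shorter derivation. The plan of showing that Galerkin approximations are Cauchy is that of \cite{Kolokoltsov}. Vanishing viscosity was used for degenerate linear stochastic equations by Rozovskii \cite{Rozovskii} (see \cite[Section 2.1.1]{FM}). Tying a high-order viscosity to the spectral cut-off, in order to control the projection error, is the idea of Tadmor's method for conservation laws \cite{Tadmor}. Our contribution is to combine these ideas into a direct construction for \eqref{eq:SNLS}.

\section{Preliminaries and main results}

The complex space $H$ is given the real scalar product $(x,y)_H = \mathrm{Re}\,\langle x,y\rangle_H$. The operators $L_k$ are densely defined, and $G$ is given by \eqref{eq:SSE} on a domain $D(G)$ on which each term is defined and the series converges. For a self-adjoint operator $C \geq \varepsilon I$ with $\varepsilon>0$, we set
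\[
V := D(C^{1/2}), \quad (x,y)_V := (C^{1/2}x, C^{1/2}y)_H, \qquad U := D(C^{3/2}), \quad |x|_U := |C^{3/2}x|_H .
\]
These norms are equivalent to the graph norms. We have $U \subset V \subset H \subset V^*$, and we also write $(\cdot,\cdot)_H$ for the pairing between $V$ and $V^*$, in either order.

For a Hilbert space $E$, we write $C_TE = C([0,T];E)$ and $L^p_TE = L^p(0,T;E)$, and $l^2(E)$ is the space of square summable sequences in $E$. For $b \in l^2 = l^2(\R)$, $u \in l^2(E)$ and $x \in E$, we abbreviate
\[
b\cdot u := \sum_k b_k u_k \in E, \qquad bx := (b_kx)_k \in l^2(E), \qquad (x,u)_E := \big((x,u_k)_E\big)_k \in l^2 .
\]
Similarly, $Lx := (L_kx)_k$ and $u\cdot \dd W := \sum_k u_k\,\dd W^k$.

\begin{assumption}
\label{a:hyp}
There is a self-adjoint operator $C \geq \varepsilon I$, with $\varepsilon>0$, such that:
\begin{enumerate}
\item $D(G)$ is a dense subspace of $V$, and $G$ extends to a bounded operator from $V$ to $V^*$, still denoted by $G$.
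\item $V \subset D(L_k)\cap D(L_k^*)$ for all $k$, and $x \mapsto (L_k^*x)_k$ is bounded from $V$ to $l^2(H)$.
\item There is $\kappa>0$ such that, for $x \in U$, the vectors $Gx$ and $L_kx$ lie in $V$ and
\begin{equation}
\label{eq:CF}
2(x,Gx)_V + \sum_{k\geq1}|L_kx|_V^2 \leq \kappa |x|_V^2 .
\end{equation}
\end{enumerate}
\end{assumption}

These are Assumptions 2.1, 2.2 and 2.5 of \cite{Herouard}, regrouped. The membership in point 3 only says that the terms $C^{1/2}Gx$ and $C^{1/2}L_kx$ appearing in \eqref{eq:CF} are defined. Since $C$ may be multiplied by a positive constant, we assume from now on that $C \geq I$.

For $x \in V$, define
\[
a(x) := (x,Lx)_H, \qquad A(x) := Gx + a(x)\cdot Lx - \tfrac12 |a(x)|_{l^2}^2\, x, \qquad J(x) := Lx - a(x)x .
\]
Equation \eqref{eq:SNLS} then reads
\begin{equation}
\label{eq:short}
\dd X = A(X)\,\dd t + J(X)\cdot \dd W .
\end{equation}
We fix $T>0$, a stochastic basis $(\Omega,\Fc,(\Fc_t)_{t\geq0},\P)$ satisfying the usual conditions, and independent $(\Fc_t)$-Brownian motions $(W^k)_{k\geq1}$. A \emph{solution} is an adapted process, with paths almost surely in $C_TH\cap L^2_TV$, which satisfies the integral form of \eqref{eq:short} in $V^*$. The integrals are well defined by \eqref{eq:growthH} below.

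Let $X_0$ be an $\Fc_0$-measurable random variable in $H$. An \emph{approximating sequence} for $X_0$ is a sequence of adapted processes $X_n$, with paths almost surely in $C_TH\cap L^2_TV$, such that
\[
\dd X_n = \big(A(X_n)+f_n\big)\,\dd t + \big(J(X_n)+g_n\big)\cdot \dd W
\]
for some progressive processes $f_n$ and $g_n$, and
\begin{align}
&|X_n|_{C_TH} + |X_n|_{L^2_TV} \ \text{ is bounded in probability}, \label{eq:approx1}\\
&|X_n(0)-X_0|_H + |f_n|_{L^2_TV^*} + |g_n|_{L^2_Tl^2(H)} \to 0 \ \text{ in probability}. \label{eq:approx2}
\end{align}
Both existence and uniqueness will come from the following stability result.

\begin{theorem}
\label{thm:stab}
Under Assumption \ref{a:hyp}, if $(X_n)$ and $(Y_n)$ are approximating sequences for the same $X_0$, then $|X_n-Y_n|_{C_TH}\to0$ in probability.
\end{theorem}

We can now state the main theorem. Apart from \eqref{eq:extra}, which the proof gives at no extra cost, it is \cite[Theorem 2.6]{Herouard}.

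\begin{theorem}
\label{thm:main}
Let Assumption \ref{a:hyp} hold, and let $X_0\in L^2(\Omega,V)$ be $\Fc_0$-measurable with $|X_0|_H=1$ almost surely. Then \eqref{eq:SNLS} has a solution $X$ with $X(0)=X_0$, unique up to indistinguishability. It belongs to $L^2(\Omega, C_TH\cap L^2_TV)$ and, almost surely, $|X(t)|_H=1$ for all $t\in[0,T]$. Moreover,
\begin{equation}
\label{eq:extra}
\sup_{t\leq T}\E|X(t)|_V^2 \leq e^{\kappa T}\,\E|X_0|_V^2, \qquad \sup_{t\leq T}|X(t)|_V<\infty \ \text{ almost surely}.
\end{equation}
\end{theorem}

The truncation uses the spectral projections $P_n := \mathbf{1}_{[1,n^2]}(C)$. They are orthogonal projections in $H$, $V$ and $V^*$, converge strongly to the identity in each, and satisfy
\begin{equation}
\label{eq:tail}
|(I-P_n)y|_{V^*} \leq |(I-P_n)y|_H \leq n^{-1}|y|_V, \qquad y \in V .
\end{equation}
For instance, for the harmonic oscillator with $C=\Hc$, treated in \cite[Section 2]{Herouard}, $P_n$ is the usual truncation of the Fock basis. In general $P_n$ need not have finite rank.

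Section \ref{sec:stab} contains the estimates on the coefficients and the proof of Theorem \ref{thm:stab}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The standard facts from stochastic calculus that we need are stated in Appendix \ref{app:proba}.

\medskip
\textit{Convention:} $K$ denotes a constant which may change from line to line and depends only on the operators and on $T$.

\section{Proof of Theorem \ref{thm:stab}}
\label{sec:stab}

\subsection{Estimates on the coefficients}

\begin{lemma}
\label{lem:bounds}
The operators $L: V\to l^2(H)$, $G:U\to V$ and $L:U\to l^2(V)$ are bounded. For all $x,y\in V$,
\begin{gather}
(Gx,y)_H+(x,Gy)_H+(Lx,Ly)_{l^2(H)}=0, \label{eq:lin}\\
|(x,Ly)_H|_{l^2}\leq K\min\big(|x|_H|y|_V,\ |x|_V|y|_H\big). \label{eq:twosided}
\end{gather}
\end{lemma}

\begin{proof}
On $D(G)$, \eqref{eq:lin} follows from the definition of $G$, and with $y=x$ it gives $|Lx|_{l^2(H)}\leq K|x|_V$. So the restriction of $L$ to $D(G)$ has a bounded extension to $V$. This extension is $L$ itself, because the relation $(L_kx,v)_H=(x,L_k^*v)_H$, $v\in V$, passes to the limit in $x$. Hence \eqref{eq:lin} holds on $V$ by density. The bounds on $L$ and on $(L_k^*)_k$ give the two halves of \eqref{eq:twosided}. Finally, $G:U\to V$ is bounded by the closed graph theorem, since it is continuous into $V^*$. Then \eqref{eq:CF} gives $|Lx|_{l^2(V)}\leq K|x|_U$.
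\end{proof}

In particular $|a(x)|_{l^2}\leq K|x|_H|x|_V$, so that, for $x \in V$ and $x\in U$ respectively,
\begin{gather}
|A(x)-Gx|_H+|J(x)|^2_{l^2(H)}\leq K(1+|x|_H^4)|x|_V^2, \label{eq:growthH}\\
|A(x)|_V+|J(x)|_{l^2(V)}\leq K(1+|x|_V^4)|x|_U. \label{eq:growthV}
\end{gather}
Writing $a(x)-a(y)=(x-y,Lx)_H+(y,L(x-y))_H$, we also get from \eqref{eq:twosided}
\begin{equation}
\label{eq:lip}
|a(x)-a(y)|_{l^2}\leq K(|x|_V+|y|_V)|x-y|_H .
\end{equation}
The next lemma contains all the cancellations that we use.

\begin{lemma}
\label{lem:cancel}
Let $\eta(x,y):=K(1+|x|_H|y|_H)(|x|_V^2+|y|_V^2)$, with $K$ large enough. Then
\begin{align}
2(x,A(x))_H+|J(x)|^2_{l^2(H)}&=0, && x\in V, \label{eq:mass}\\
2(x,A(x))_V+|J(x)|^2_{l^2(V)}&\leq\kappa|x|_V^2, && x\in U, \label{eq:energy}
\end{align}
and, for $x,y\in V$,
\begin{equation}
\label{eq:mono}
2(x-y,A(x)-A(y))_H+|J(x)-J(y)|^2_{l^2(H)}\leq\eta(x,y)|x-y|_H^2 .
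\end{equation}
\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be either $(\cdot,\cdot)_H$ with $x,y\in V$, or $(\cdot,\cdot)_V$ with $x,y\in U$; between two sequences, it includes the sum over $k$. With $a=a(x)$ and $b=a(y)$,
\begin{align*}
(A(x),y)&=(Gx,y)+a\cdot(Lx,y)-\tfrac12|a|_{l^2}^2(x,y),\\
(x,A(y))&=(x,Gy)+b\cdot(x,Ly)-\tfrac12|b|_{l^2}^2(x,y),\\
(J(x),J(y))&=(Lx,Ly)-b\cdot(Lx,y)-a\cdot(x,Ly)+(a\cdot b)(x,y).
\end{align*}
The sum $\Gamma(x,y)$ of the three left-hand sides is therefore
\begin{equation}
\label{eq:identity}
\begin{aligned}
\Gamma(x,y)={}&(Gx,y)+(x,Gy)+(Lx,Ly)\\
&+(a-b)\cdot\big[(Lx,y)-(x,Ly)\big]-\tfrac12|a-b|_{l^2}^2(x,y).
\end{aligned}
\end{equation}
For $y=x$ the second line vanishes, so \eqref{eq:lin} gives \eqref{eq:mass} and \eqref{eq:CF} gives \eqref{eq:energy}.

Now take the scalar product of $H$ and put $z=x-y$. The left-hand side of \eqref{eq:mono} is $\Gamma(x,x)+\Gamma(y,y)-2\Gamma(x,y)$. By \eqref{eq:identity} and \eqref{eq:lin}, it equals
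\[
|a-b|_{l^2}^2(x,y)_H-2(a-b)\cdot\big[(Lz,y)_H-(z,Ly)_H\big].
\]
By \eqref{eq:twosided} the bracket has norm at most $K|y|_V|z|_H$, and \eqref{eq:lip} then gives \eqref{eq:mono}.
\end{proof}

\subsection{Comparison of two approximating sequences}

Let $Z_n=X_n-Y_n$, and let $\tilde f_n$ and $\tilde g_n$ be the differences of the error terms of the two sequences. By \eqref{eq:growthH}, It\^o's formula (Lemma \ref{lem:ito}) applies to $Z_n$. With \eqref{eq:mono}, it gives
\[
\dd|Z_n|_H^2\leq\big(\eta(X_n,Y_n)|Z_n|_H^2+r_n\big)\,\dd t+\dd M_n,
\]
where $M_n$ is a continuous local martingale and
\[
r_n:=2|Z_n|_V|\tilde f_n|_{V^*}+2|J(X_n)-J(Y_n)|_{l^2(H)}|\tilde g_n|_{l^2(H)}+|\tilde g_n|^2_{l^2(H)}.
\]
Set
\[
\Phi_n(t):=\int_0^t\eta(X_n,Y_n)\,\dd s,\qquad \rho_n(t):=|Z_n(0)|_H^2+\int_0^tr_n\,\dd s .
\]
By \eqref{eq:approx1}, $\Phi_n(T)$ is bounded in probability. By the Cauchy--Schwarz inequality, \eqref{eq:growthH}, \eqref{eq:approx1} and \eqref{eq:approx2}, $\rho_n(T)\to0$ in probability. The product rule gives
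\[
0\leq e^{-\Phi_n(t)}|Z_n(t)|_H^2\leq\rho_n(t)+N_n(t),\qquad N_n(t):=\int_0^te^{-\Phi_n}\,\dd M_n .
\]
We finish with Lenglart's stopping argument \cite{Lenglart}. For $\beta>0$, let $\tau$ be the first time at which $\rho_n\geq\beta$, with $\tau=T$ if there is none. Then $\beta+N_n(\cdot\wedge\tau)$ is a non-negative local martingale starting from $\beta$. On the event $\{\rho_n(T)<\beta\}$ it dominates $e^{-\Phi_n}|Z_n|_H^2$ on $[0,T]$. By the maximal inequality (P1), for every $\lambda>0$,
\[
\P\Big(e^{-\Phi_n(T)}|Z_n|^2_{C_TH}\geq\lambda\Big)\leq\frac{\beta}{\lambda}+\P\big(\rho_n(T)\geq\beta\big).
\]
Let $n\to\infty$ and then $\beta\to0$. Since $\Phi_n(T)$ is bounded in probability, we conclude that $|Z_n|_{C_TH}\to0$ in probability. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Uniqueness}

A solution starting from $X_0$, viewed as a constant sequence, is an approximating sequence for $X_0$. By Theorem \ref{thm:stab}, two such solutions are indistinguishable.

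\subsection{The approximation scheme}

In the Hilbert space $P_nH$, consider the equation
\begin{equation}
\label{eq:scheme}
\dd X_n=\Big(P_nA(X_n)-\frac1nC^2X_n\Big)\,\dd t+P_nJ(X_n)\cdot\dd W,\qquad X_n(0)=P_nX_0 .
\end{equation}
On $P_nH$, the norms of $H$, $V$ and $U$ are equivalent and $C$ is bounded. The coefficients are thus continuous polynomial maps, hence Lipschitz on bounded sets. By (P3), there is a unique solution up to an explosion time.

\begin{lemma}
\label{lem:scheme}
The solution $X_n$ is defined on $[0,T]$. For all $t\leq T$ and $\lambda>0$,
\begin{equation}
\label{eq:apriori}
\E|X_n(t)|_V^2\leq e^{\kappa T}\,\E|X_0|_V^2,\qquad
\P\Big(|X_n|^2_{C_TV}+\frac1n|X_n|^2_{L^2_TU}\geq\lambda\Big)\leq\frac K\lambda\,\E|X_0|_V^2 .
\end{equation}
Moreover, $(X_n)$ is an approximating sequence for $X_0$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $e^{-\kappa t}|X_n(t)|_V^2$. We use \eqref{eq:energy}, the fact that $P_n$ is an orthogonal projection in $V$, and the equality $(x,C^2x)_V=|x|_U^2$ on $P_nH$. Before the explosion time, this gives
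\begin{equation}
\label{eq:super}
e^{-\kappa t}|X_n(t)|_V^2+\frac2n\int_0^te^{-\kappa s}|X_n|_U^2\,\dd s\leq|X_0|_V^2+2\int_0^te^{-\kappa s}(X_n,J(X_n))_V\cdot\dd W .
\end{equation}
Stopped at the first time $\tau_R$ at which $|X_n|_V\geq R$, the right-hand side is a non-negative local martingale. So (P1) gives $\P(\tau_R\leq T)\leq e^{\kappa T}R^{-2}\,\E|X_0|_V^2$, which rules out explosion. Then \eqref{eq:super} holds on $[0,T]$, and (P1) gives \eqref{eq:apriori}. In particular \eqref{eq:approx1} holds.

The error terms of the scheme are
\[
f_n=-(I-P_n)A(X_n)-\frac1nC^2X_n,\qquad g_n=-(I-P_n)J(X_n).
\]
By \eqref{eq:tail}, \eqref{eq:growthV} and the equality $|C^2x|_{V^*}=|x|_U$,
\[
|f_n|_{L^2_TV^*}+|g_n|_{L^2_Tl^2(H)}\leq\frac K{\sqrt n}\,\big(1+|X_n|^4_{C_TV}\big)\,\frac{|X_n|_{L^2_TU}}{\sqrt n}.
\]
The last two factors are bounded in probability by \eqref{eq:apriori}. Since $P_nX_0\to X_0$ in $H$, this proves \eqref{eq:approx2}.
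\end{proof}

\subsection{Passage to the limit}

Any two subsequences of $(X_n)$ are approximating sequences for $X_0$. By Theorem \ref{thm:stab}, $(X_n)$ is therefore Cauchy in probability in $C_TH$. Its limit $X$ is continuous and adapted, and $X(0)=X_0$. The norm $|\cdot|_V$, extended by $+\infty$ outside $V$, is lower semicontinuous on $H$. Hence \eqref{eq:extra} follows from \eqref{eq:apriori} and Fatou's lemma, along a subsequence that converges almost surely. In particular $X\in L^2(\Omega,L^2_TV)$.

Let us check that $X$ solves \eqref{eq:short}. Fix $m$ and $v\in P_mH$. For $n\geq m$, \eqref{eq:scheme} gives
\begin{equation}
\label{eq:tested}
(v,X_n(t)-X_0)_H=\int_0^t\Big[(v,A(X_n))_H-\frac1n(C^2v,X_n)_H\Big]\dd s+\int_0^t(v,J(X_n))_H\cdot\dd W .
\end{equation}
On each ball of $V$, the four maps
\[
x\mapsto(v,x)_H,\qquad x\mapsto(v,Lx)_H,\qquad x\mapsto a(x),\qquad x\mapsto(v,Gx)_H
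\]
are bounded, and uniformly continuous for the norm of $H$. For the second and third, this is \eqref{eq:twosided} and \eqref{eq:lip}. The fourth is an element of $V^*$, and so is a uniform limit on the ball of linear forms that are continuous on $H$. Taking sums and products, the same is true of $(v,A(x))_H$ and $(v,J(x))_H$.

By \eqref{eq:apriori} and \eqref{eq:extra}, the paths of $X_n$ and $X$ stay in a fixed large ball of $V$ with probability close to $1$, uniformly in $n$. Thus the two integrands in \eqref{eq:tested} converge to $(v,A(X))_H$ and $(v,J(X))_H$, uniformly on $[0,T]$, in probability. By (P2) we can pass to the limit in \eqref{eq:tested}. As $\bigcup_mP_mH$ is dense in the separable space $V$, the process $X$ is a solution.

It remains to compute the mass. By Lemma \ref{lem:ito} and \eqref{eq:mass},
\[
\dd|X|_H^2=2(X,J(X))_H\cdot\dd W=(1-|X|_H^2)\,\dd M,\qquad M:=2\int_0^{\cdot}a(X)\cdot\dd W .
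\]
The product rule shows that $(1-|X|_H^2)\exp(M+\frac12\langle M\rangle)$ is constant in time, and it vanishes at $t=0$. Hence, almost surely, $|X(t)|_H=1$ for all $t\leq T$. In particular $X\in L^2(\Omega,C_TH)$, and the proof is complete. \qed

\appendix

\section{Some probabilistic reminders}
\label{app:proba}

Besides It\^o's formula in a Hilbert space, we have used three textbook facts. See \cite[Chapters II and IV]{RY} for the first and \cite[Chapters 4 and 7]{DPZ} for the other two; (P3) follows from the globally Lipschitz case by the usual truncation.

\begin{itemize}
\item[(P1)] A non-negative continuous local martingale $N$ with $\E N(0)<\infty$ is a supermartingale, and $\P(\sup_tN(t)\geq\lambda)\leq\E N(0)/\lambda$ for all $\lambda>0$.
\item[(P2)] If progressive processes $\psi_n$ converge to $\psi$ in $L^2_Tl^2$ in probability, then $\int_0^\cdot\psi_n\cdot\dd W$ converges to $\int_0^\cdot\psi\cdot\dd W$ uniformly on $[0,T]$ in probability.
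\item[(P3)] Let $E$ be a separable Hilbert space, and let $b:E\to E$ and $\sigma:E\to l^2(E)$ be Lipschitz on bounded sets. For $\Fc_0$-measurable initial data in $L^2(\Omega,E)$, the equation $\dd Y=b(Y)\,\dd t+\sigma(Y)\cdot\dd W$ has a unique continuous adapted solution up to the limit, as $R\to\infty$, of the first time at which $|Y|_E\geq R$.
\end{itemize}

The formula for the squared norm is also classical. It has a short proof here, because continuity in $H$ is known in advance whenever we apply it.

\begin{lemma}
\label{lem:ito}
Let $Z$ be adapted, with paths in $C_TH\cap L^2_TV$, and let $\dd Z=(\phi_1+\phi_2)\,\dd t+\psi\cdot\dd W$ in $V^*$. Assume that $\phi_1$, $\phi_2$ and $\psi$ are progressive, with paths in $L^2_TV^*$, $L^1_TH$ and $L^2_Tl^2(H)$ respectively. Then
\[
\dd|Z|_H^2=\big(2(Z,\phi_1+\phi_2)_H+|\psi|^2_{l^2(H)}\big)\,\dd t+2(Z,\psi)_H\cdot\dd W .
\]
\end{lemma}

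\begin{proof}
Since $P_m$ is bounded from $V^*$ to $H$, It\^o's formula in $H$ applies to $|P_mZ|_H^2$. It gives the stated identity with $P_mZ$ and $P_m\psi$ in place of $Z$ and $\psi$. Let $m\to\infty$, using dominated convergence on each path, and (P2) for the stochastic integral.
\end{proof}

\end{document}
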